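# Collective multiphoton transitions in strongly driven networks of coupled qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiphoton resonances are studied for $N$ qubits with arbitrary Ising couplings and individual longitudinal drives. Every isolated resonance is shown to be a Lorentzian up to an error $36\kappa^2$, however many qubits it flips and however narrow it is. The parameter $\kappa$ is small for small tunnel splittings, and also for any fixed splittings if the drive is strong enough. The leading Rabi frequency is obtained in closed form as a sum over the spanning trees of the coupling graph, with a single term for a chain. We determine when the two-qubit inversion line is strictly independent of the coupling. For the line that flips all $N$ qubits, we derive the dissipative steady state and show that weak dissipation leaves its center in place.

## I. Introduction

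A superconducting qubit in a large-amplitude field displays multiphoton resonances and Landau–Zener–Stückelberg interference [1]. These effects underlie amplitude spectroscopy, which has been applied to single flux qubits [2] and to coupled pairs [3]. Larger circuits also have resonances at which several qubits flip together. Such lines carry information about the couplings and connect product states to entangled ones.

The theory is well developed for one and two qubits. A single qubit has been treated by Van Vleck perturbation theory [4] and by an exact series [5]. For two qubits, Satanin *et al.* found numerically that the peaks of the double flip do not move with the coupling [6]. Munyaev and Bastrakova explained this analytically [7]. For equal amplitudes and small tunnel splittings, they obtained the lowest-order line shapes, and they checked numerically that dissipation preserves the positions. Meneses *et al.* recently gave a second-order theory for two qubits with a modulated coupling [8]. Dissipative two-qubit dynamics is studied further in Refs. [9,10]. Degenerate Floquet perturbation theory is available at higher orders [11], but a direct calculation for $n$ flipped qubits involves $n!$ orders of flipping.

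In this paper we extend the resonant theory of Ref. [7] to any number of qubits, any coupling graph and unequal amplitudes. We bound its error, and we show that a strong drive can replace the assumption of small splittings. The main results are the line shape (14), the Rabi frequency (20), its elementary strong-drive form (23), and the dissipative line shape (28). To our knowledge, the error bounds are new even for two qubits, and the driven closed forms are new for three or more.

Section II introduces the model. Section III derives the line shape to all orders in the tunneling. Section IV sums the orders of flipping. Section V discusses interference, coupling dependence and dissipation, and Sec. VI concludes. The strong-drive estimates are proved in the Appendix.

## II. Model and Floquet formalism

With $\hbar=1$, the Hamiltonian is

$$
H(t)=-\frac12\sum_{q=1}^N\left[(\epsilon_q+A_q\cos\omega t)\sigma_z^{(q)}+\Delta_q\sigma_x^{(q)}\right]-\frac12\sum_{q<r}g_{qr}\sigma_z^{(q)}\sigma_z^{(r)} .\tag{1}
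$$

We take $\Delta_q>0$ and $x_q=A_q/\omega\ge0$. The couplings $g_{qr}=g_{rq}$ are arbitrary real numbers, and the nonzero ones are the bonds of the coupling graph. Reference [7] treats $N=2$ with $A_1=A_2$.

A configuration $s$ lists the eigenvalues $s_q=\pm1$ of $\sigma_z^{(q)}$, and $s^q$ is $s$ with qubit $q$ flipped. The bare energy is $E_s=-\frac12\sum_q\epsilon_qs_q-\frac12\sum_{q<r}g_{qr}s_qs_r$.

The transformation $\exp[\frac i2\sin\omega t\sum_qx_q\sigma_z^{(q)}]$ removes the diagonal drive and does not change transition probabilities between configurations. In the extended basis $|s,k\rangle=e^{ik\omega t}|s\rangle$ [12], the Floquet operator then has the diagonal part $E_s+k\omega$ and the tunneling part

$$
V|s,l\rangle=-\frac12\sum_q\sum_k\Delta_qJ_k(s_qx_q)\,|s^q,l+k\rangle .\tag{2}
$$

We average the transition probability over the initial phase and the pulse duration. Shirley's formula [12] gives

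$$
\bar P_{a\to b}=\sum_\lambda\big\|\Pi_b\,\mathcal P_\lambda|a,0\rangle\big\|^2 ,\tag{3}
$$

where $\mathcal P_\lambda$ are the eigenprojectors of the Floquet operator and $\Pi_b=\sum_k|b,k\rangle\langle b,k|$. Reference [7] uses eigenstates of the undriven, uncoupled qubits instead of configurations. For small $\Delta_q/\epsilon_q$ this changes $\bar P$ by at most $O(\sum_q\Delta_q/|\epsilon_q|)$.

Let $S$ be the set of $n\ge1$ qubits in which $a$ and $b$ differ. For $q,r\in S$ put

$$
\tilde\epsilon_q=a_q\Big(\epsilon_q+\sum_{r'\notin S}g_{qr'}a_{r'}\Big),\qquad \tilde g_{qr}=a_qa_rg_{qr}.
$$

Starting from $a$, flipping a subset $R\subseteq S$ costs the energy $\sum_{q\in R}\tilde\epsilon_q+\sum_{q\in R,\,r\in S\setminus R}\tilde g_{qr}$. The states $|a,0\rangle$ and $|b,K\rangle$ are therefore degenerate when

$$
\sum_{q\in S}\tilde\epsilon_q+K\omega=0 .\tag{4}
$$

No bond inside $S$ enters this condition.

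From now on the $\epsilon_q$ denote biases that satisfy Eq. (4). The line is scanned by $\epsilon_q\to\epsilon_q+c_qa_q\delta$ for $q\in S$, with $c_q\ge0$ and $\sum_qc_q=1$. Measuring energies from $E_a$, we write the Floquet operator as

$$
\mathcal H=\mathcal H_0+\delta Z+V,\qquad Z=-\frac12\sum_{q\in S}c_qa_q\sigma_z^{(q)} .\tag{5}
$$

Here $\|Z\|=\frac12$, and $Z$ equals $-\frac12$ on $a$ and $+\frac12$ on $b$.

Let $P$ project on the two resonant states, and let $Q=1-P$. Let $d$ be the smallest modulus of an eigenvalue of $\mathcal H_0$ on the range of $Q$. We call the resonance *isolated* if $d>0$, that is, if no third configuration is resonant with $a$. Our expansion parameter is

$$
\kappa=\|\Lambda^{-1/2}V\Lambda^{-1/2}\|,\qquad \Lambda=\max(|\mathcal H_0|,d).\tag{6}
$$

It obeys two bounds:

$$
\kappa\le\frac1{2d}\sum_q\Delta_q,\qquad\qquad \kappa\le C\sum_q\frac{\Delta_q\ln x_q}{\sqrt{x_q}}\quad(\text{all }x_q\ge2).\tag{7}
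$$

The first follows from $\|V\|\le\frac12\sum_q\Delta_q$ and holds at any amplitude. The second is proved in the Appendix, with $C$ independent of the amplitudes and splittings. Thus $\kappa$ is small in a sufficiently strong drive even if $\Delta_q\gg\omega$.

## III. Floquet perturbation theory to all orders

Throughout this section the resonance is isolated and

$$
\kappa\le\tfrac18,\qquad|\delta|\le d/8,\qquad|\lambda|\le d/4 .
$$

We eliminate the nonresonant states by the Feshbach–Löwdin partition [13]. On the range of $Q$, the operator $\Lambda^{-1/2}(\mathcal H-\lambda)\Lambda^{-1/2}$ differs from the unitary operator $\operatorname{sgn}\mathcal H_0$ by at most $\frac5{16}+\kappa<\frac12$. Its inverse therefore has norm at most 2. Define

$$
G=[Q(\mathcal H-\lambda)Q]^{-1},\qquad X=GQVP,\qquad M(\lambda,\delta)=PVP-PVQX .
$$

Since $\Lambda\ge d$, with equality on the range of $P$,

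$$
\|X\|\le2\kappa,\qquad\|PVP\|\le d\kappa,\qquad\|M-PVP\|\le2d\kappa^2 .\tag{8}
$$

The matrix $M$ is real, symmetric and $2\times2$. A number $\lambda$ is an eigenvalue of $\mathcal H$ exactly when $(\delta Z+M)p=\lambda p$ for some $p\neq0$, and the eigenvector is $p-Xp$. From $\partial_\lambda M=-X^\dagger X$ and $\partial_\delta M=X^\dagger ZX$ we obtain

$$
\|M(\lambda,\delta)-M(\lambda',\delta')\|\le4\kappa^2\left(|\lambda-\lambda'|+\tfrac12|\delta-\delta'|\right).\tag{9}
$$

We define the center of the line as the point where the two dressed levels coincide:

$$
\lambda+\frac\delta2=M_{aa}(\lambda,\delta),\qquad\lambda-\frac\delta2=M_{bb}(\lambda,\delta).\tag{10}
$$

The diagonal of $PVP$ is zero. By Eqs. (8) and (9), the right sides define a contraction of the square $|\lambda|+|\delta|/2\le2d\kappa^2$, with constant $4\kappa^2$. Hence there is a unique solution $(\lambda_*,\delta_*)$ in this square, and iteration converges to it. Put

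$$
\Omega_*=M_{ba}(\lambda_*,\delta_*),\qquad
h=\begin{pmatrix}-\frac{\delta-\delta_*}2&\Omega_*\\ \Omega_*&\frac{\delta-\delta_*}2\end{pmatrix}.\tag{11}
$$

The eigenvalues of $h$ are $\pm\Omega_R$, where $\Omega_R=[\Omega_*^2+(\delta-\delta_*)^2/4]^{1/2}$. We denote its eigenvectors by $\phi_\pm$ and exclude the exact crossing $\Omega_R=0$.

Now fix $\delta$. Each of the two ordered eigenvalues of $\delta Z+M(\lambda,\delta)$ is a contraction in $\lambda$, of modulus at most $d/16+d/8+d/32<d/4$. Their fixed points $\lambda_\pm$ are the eigenvalues of $\mathcal H$ in $[-d/4,d/4]$. At these points

$$
\delta Z+M(\lambda_\pm,\delta)=\lambda_*+h+Y_\pm,\qquad Y_\pm=M(\lambda_\pm,\delta)-M(\lambda_*,\delta_*).
$$

Equation (9) gives $\|Y_\pm\|\le4\kappa^2(|\lambda_\pm-\lambda_*|+\Omega_R)$, while $|\lambda_\pm-\lambda_*\mp\Omega_R|\le\|Y_\pm\|$. Combining the two,

$$
\|Y_\pm\|\le\frac{8\kappa^2}{1-4\kappa^2}\,\Omega_R\le9\kappa^2\Omega_R .\tag{12}
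$$

The correction is thus small compared with the gap itself, even for an extremely narrow line. In particular, $\lambda_\pm$ are distinct and simple. The sine of the angle between $p_\pm$ and $\phi_\pm$ is at most $\|Y_\pm\|/(2\Omega_R-\|Y_\pm\|)\le5\kappa^2$.

By Eq. (8), the normalized eigenvectors $\psi_\pm$ of $\mathcal H$ have weight at most $4\kappa^2$ in the range of $Q$. Consequently

$$
\Big||\langle a,0|\psi_\pm\rangle|^2-|\phi_{\pm,a}|^2\Big|\le9\kappa^2,\qquad
\Big|\|\Pi_b\psi_\pm\|^2-|\phi_{\pm,b}|^2\Big|\le9\kappa^2 .\tag{13}
$$

The terms $\lambda_\pm$ in Eq. (3) therefore differ in total by at most $18\kappa^2$ from $\sum_\pm|\phi_{\pm,a}\phi_{\pm,b}|^2=\Omega_*^2/(2\Omega_R^2)$. All other terms together contribute at most $1-\sum_\pm|\langle a,0|\psi_\pm\rangle|^2\le18\kappa^2$. We arrive at

$$
\boxed{\ \left|\bar P_{a\to b}-\frac{2\Omega_*^2}{4\Omega_*^2+(\delta-\delta_*)^2}\right|\le36\kappa^2 .\ }\tag{14}
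$$

The constant does not depend on $N$, $n$, $K$, the graph or the amplitudes. Degeneracies among the other levels are allowed.

To compute $\Omega_*$ and $\delta_*$, we expand $G$ in powers of $V$. Let $\beta=(1-2\kappa^2)^{-1}\le32/31$. At $(\lambda_*,\delta_*)$, each free resolvent, multiplied on both sides by $\Lambda^{1/2}$, has norm at most $\beta$. It differs from its value at $\lambda=\delta=0$ by at most $\beta-1$. The term of $M$ with $m$ factors $V$ thus has norm at most $d\kappa^m\beta^{m-1}$, and the series converges.

Each factor $V$ flips one qubit. Hence only $m=n,n+2,\dots$ contribute to $M_{ba}$, and only even $m$ to the diagonal. Let $\Omega$ be the term $m=n$ of $M_{ba}$, and $\delta_0$ the term $m=2$ of $M_{aa}-M_{bb}$, both at $\lambda=\delta=0$. Then

$$
|\Omega_*-\Omega|\le d\kappa^n(\beta^{n-1}-1)+\frac{d\kappa^{n+2}\beta^{n+1}}{1-\kappa^2\beta^2}\le2n\left(\tfrac{32}{31}\right)^{n-1}d\kappa^{n+2}.\tag{15}
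$$

The same estimate with $n=2$ applies to each diagonal element, so $|\delta_*-\delta_0|\le9d\kappa^4$. With the local fields $B_q(s)=\epsilon_q+\sum_{r\ne q}g_{qr}s_r$, the shift is

$$
\delta_0=-\sum_{q=1}^N\frac{\Delta_q^2}4\left[a_q\chi_q(B_q(a))-b_q\chi_q(B_q(b))\right],\tag{16}
$$

$$
\chi_q(\mu)=\sum_k\frac{J_k^2(x_q)}{\mu+k\omega}=\frac{\pi J_{\mu/\omega}(x_q)J_{-\mu/\omega}(x_q)}{\omega\sin(\pi\mu/\omega)} .
$$

The last equality is the Lerche–Newberger sum rule [14], which gives the corresponding closed form in Ref. [8]. For $n=1$, the term with a vanishing denominator is omitted from the sum. For $n\ge4$, the bound on $|\delta_*-\delta_0|$ is no longer small compared with the width, and the center should be found by iterating Eq. (10).

## IV. Rabi frequency of a collective transition

In the term $\Omega$, every qubit of $S$ flips exactly once, and qubit $q$ changes the Fourier index by $k_q$. Put $\nu_q=\tilde\epsilon_q+k_q\omega$. By Eq. (4), $\sum_q\nu_q=0$ when $\sum_qk_q=K$. Equation (2) gives

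$$
\Omega=-\prod_{q\in S}\frac{\Delta_q}2\sum_{\sum k_q=K}F(\nu)\prod_{q\in S}J_{k_q}(a_qx_q),\qquad
F(\nu)=\sum_{(q_1,\dots,q_n)}\prod_{j=1}^{n-1}\frac1{D(\{q_1,\dots,q_j\})}.\tag{17}
$$

The sum in $F$ runs over all orderings of $S$, and

$$
D(R)=\sum_{q\in R}\nu_q+\sum_{q\in R,\,r\in S\setminus R}\tilde g_{qr}.
$$

Isolation gives $|D(R)|\ge d$, so the series converges absolutely.

We now sum the $n!$ orderings. The identity we need is a form of the equivalence between time-ordered perturbation theory and loop–tree duality for Feynman graphs [15]. Polyhedral cones were used in that context in Ref. [16]. We include a proof in order to fix the signs.

Suppose first that the bonds inside $S$ form a connected graph. Since $F$ is rational, we may take all $\tilde g_e>0$ and $\nu$ small, real and generic. Orient each bond $e=(q\to r)$, and write $t_e=t_r-t_q$. Consider

$$
I(w)=\int d^{n-1}t\;\exp\Big(\sum_q\nu_qt_q-\sum_e\tilde g_e|t_e-w_e|\Big),\tag{18}
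$$

with one of the $t_q$ fixed at zero. The integral converges and is continuous in $w$. At $w=0$, in the sector $t_{q_1}<\dots<t_{q_n}$, the exponent equals $-\sum_j(t_{q_{j+1}}-t_{q_j})D(\{q_1,\dots,q_j\})$. Therefore $I(0)=F(\nu)$.

Next choose real numbers $w_e$ whose signed sum around every cycle is nonzero. Distinct powers of 2 will do. The hyperplanes $t_e=w_e$ cut the integration space into polyhedra, and the exponent is affine on each of them. At any point, the bonds with $t_e=w_e$ form a forest. The vertices of these polyhedra therefore correspond one-to-one to the spanning trees $\mathcal T$, and exactly $n-1$ hyperplanes pass through each vertex.

Let $t^{\mathcal T}$ be the vertex defined by $t_e=w_e$ for $e\in\mathcal T$. Each remaining bond $f$ has a definite sign $\theta_f=\operatorname{sgn}(t_f^{\mathcal T}-w_f)$ there. Near this vertex, the bond $f$ only shifts the coefficients of its two end points:

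$$
\nu_q^{\mathcal T}=\nu_q+\sum_{f\notin\mathcal T\text{ leaving }q}\theta_f\tilde g_f-\sum_{f\notin\mathcal T\text{ entering }q}\theta_f\tilde g_f .\tag{19}
$$

For $e\in\mathcal T$, let $\nu_{e,\mathcal T}$ be the sum of $\nu_q^{\mathcal T}$ over the component of $\mathcal T\setminus e$ that contains the head of $e$. The coordinates $y_e=t_e-w_e$, $e\in\mathcal T$, have unit Jacobian. In these coordinates the exponent near the vertex is

$$
\ell_{\mathcal T}(w)+\sum_{e\in\mathcal T}\left(\nu_{e,\mathcal T}\,y_e-\tilde g_e|y_e|\right),
$$

where $\ell_{\mathcal T}(w)$ is its value at the vertex.

We use Brion's formula [17] in the following form. Let an $m$-dimensional polyhedron have at least one vertex, and let each vertex $v$ have exactly $m$ edges, with directions $z_1,\dots,z_m$. Let $\ell$ be linear and nonzero on all these directions, with $e^\ell$ integrable over the polyhedron. Then the integral of $e^\ell$ equals

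$$
\sum_v\frac{e^{\ell(v)}\,|\det(z_1,\dots,z_m)|}{\prod_i[-\ell(z_i)]}.
$$

Apply this to every polyhedron. The $2^{n-1}$ polyhedra that meet at $t^{\mathcal T}$ contribute

$$
e^{\ell_{\mathcal T}(w)}\prod_{e\in\mathcal T}\left(\frac1{\tilde g_e-\nu_{e,\mathcal T}}+\frac1{\tilde g_e+\nu_{e,\mathcal T}}\right).
$$

Finally, multiply $w$ by a positive factor and let it tend to zero. The signs $\theta_f$ stay fixed and $\ell_{\mathcal T}\to0$. This gives $F$, and hence

$$
\boxed{\ \Omega=-\prod_{q\in S}\frac{\Delta_q}2\sum_{\sum k_q=K}\ \prod_{q\in S}J_{k_q}(a_qx_q)\ \sum_{\mathcal T}\prod_{e\in\mathcal T}\frac{2\tilde g_e}{\tilde g_e^2-\nu_{e,\mathcal T}^2}.\ }\tag{20}
$$

The identity for $F$ is one between rational functions, so it holds for couplings of either sign. On a graph with cycles, individual trees may have poles that cancel in the sum. At such points the sum over $\mathcal T$ is defined by continuity.

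If the graph on $S$ is disconnected, add bonds that connect it. Every spanning tree contains an added bond, so $F\to0$ at generic $\nu$ as these bonds are switched off. Hence $\Omega=0$, and by Eq. (15) the width is $O(d\kappa^{n+2})$. Only connected clusters flip together at leading order.

For a chain, a star or any other tree, the $n!$ orderings reduce to one product, with no shifts (19). For a ring they reduce to $n$ products.

For two qubits with $a=(+,+)$, Eq. (20) reads

$$
\Omega=\frac{g\Delta_1\Delta_2}2\sum_k\frac{J_k(x_1)J_{K-k}(x_2)}{(\epsilon_1+k\omega)^2-g^2}.\tag{21}
$$

At $x_1=x_2$ this is the $1\to4$ Rabi frequency of Ref. [7], whose two sums coincide on resonance under $k\to K-k$. Equation (16) likewise reproduces the shift found there, and $n=1$ gives the single-flip lines. The first new case is the three-qubit chain with $a=(+,+,+)$:

$$
\Omega=-\frac{g_{12}g_{23}\Delta_1\Delta_2\Delta_3}2\sum_{k,l}\frac{J_k(x_1)J_{K-k-l}(x_2)J_l(x_3)}{[(\epsilon_1+k\omega)^2-g_{12}^2]\,[(\epsilon_3+l\omega)^2-g_{23}^2]} .\tag{22}
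$$

## V. Results and discussion

### A. Multiphoton interference effects

When the graph on $S$ is a tree, the photon sums can also be done in a strong drive. Choose a root $q_0$, and let $\mu_e$ be the sum of $\tilde\epsilon_q$ over the branch that the bond $e$ separates from the root. The Appendix shows that, as all $x_q\to\infty$,

$$
\Omega=-\prod_{q\in S}\frac{\Delta_q}{\sqrt{8\pi x_q}}\left[\sum_{\xi\in\{\pm1\}^S}e^{-i\pi K\xi_{q_0}/2}\prod_qe^{i\xi_qa_q(x_q-\pi/4)}\prod_{e=(qr)}f_e^{\,\xi_q\xi_r}+o(1)\right],\tag{23}
$$

where

$$
f_e^+=\frac\pi\omega\left[\cot\frac{\pi(\mu_e+\tilde g_e)}\omega-\cot\frac{\pi(\mu_e-\tilde g_e)}\omega\right],
$$

and $f_e^-$ is the same expression with $\csc$ in place of $\cot$. The sign $\xi_q$ labels the two moments in a period at which qubit $q$ passes its level crossing. The interference pattern is thus a classical Ising sum on the coupling graph, with elementary complex weights.

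Let all $N$ amplitudes be of order $x\omega$. Away from the zeros of the bracket, $\Omega$ is of order $x^{-n/2}$. By Eqs. (7) and (15), the correction is $O(x^{-n/2-1}\ln^{n+2}x)$. Equations (14) and (23) are therefore asymptotically exact there for arbitrary fixed tunnel splittings.

We turn to the dependence of the position on the couplings. For the line that flips all qubits, Eq. (4) becomes $\sum_qa_q\epsilon_q+K\omega=0$. This extends the coupling independence of Refs. [6,7] to every network. However, the shift (16) is of order $\Delta^2$ and the width is of order $\Delta^N$. On the scale of the line itself, independence requires more.

Consider two qubits with equal amplitudes $x\omega$ and $a=(+,+)$. Then

$$
\delta_0(g)=-\frac14\sum_{q=1}^2\sum_k\Delta_q^2J_k^2(x)\left[\frac1{g+\epsilon_q+k\omega}-\frac1{g-\epsilon_q-k\omega}\right].
$$

This function is meromorphic in $g$. If it is constant on an interval, all its residues vanish. The measure with weights $\Delta_q^2J_k^2(x)$ at the points $\epsilon_q+k\omega$ must then be even. Since $J_k^2=J_{-k}^2$, the vanishing of its first and third moments gives

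$$
\Delta_1^2\epsilon_1+\Delta_2^2\epsilon_2=0,\qquad\Delta_1^2\epsilon_1^3+\Delta_2^2\epsilon_2^3=0 .
$$

The only solutions are

$$
\epsilon_1=\epsilon_2=0,\qquad\text{or}\qquad\epsilon_1=-\epsilon_2\ \text{ with }\ \Delta_1=\Delta_2 .\tag{24}
$$

Both have $K=0$. Every inversion line with $K\ne0$ therefore moves with $g$ at second order, which is the order of its width.

Conversely, in the cases (24) the center is fixed to all orders. More generally, suppose that a permutation $\varpi$ of the qubits preserves $\Delta_q$, $A_q$, $g_{qr}$ and $a$, and reverses all the biases. Then the map $|s,k\rangle\mapsto(-1)^k|-\varpi s,k\rangle$ commutes with $\mathcal H_0$ and with $V$. It is a variant of the generalized parity of a driven qubit [18], and it exchanges $|a,0\rangle$ and $|-a,0\rangle$. Hence $M_{aa}(\lambda,0)=M_{bb}(\lambda,0)$, and uniqueness in Eq. (10) gives $\delta_*=0$ exactly, wherever Sec. III applies.

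### B. Effect of dissipation on collective resonances

We use the master equation of Ref. [7], extended to $N\ge2$ qubits:

$$
\dot\rho=-i[H(t),\rho]+\sum_q\left(\Gamma_{\varphi q}\mathcal D[\sigma_z^{(q)}]+\Gamma_q\mathcal D[\sigma_-^{(q)}]+\Gamma_q'\mathcal D[\sigma_+^{(q)}]\right)\rho .\tag{25}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The jump operators refer to the eigenbases of the separate, undriven qubits. Take $\epsilon_q>0$, $\Gamma_q>0$, $a=(+,\dots,+)$ and $b=-a$. Assume that $\Omega\neq0$, and that $a,b$ is the only pair of configurations whose bare energies differ by a multiple of $\omega$.

To compare the rates with the width, we scale $\Delta_q\propto\eta$, and we scale all rates and $\delta'=\delta-\delta_*$ as $\eta^N$. The ratios of the rates to $\Omega$ are arbitrary, and $\eta\to0$.

The Floquet modes are $\psi_\pm(t)$, together with the modes $\psi_c(t)$, $c\ne a,b$, of nondegenerate perturbation theory. They define the periodic unitary operator

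$$
U(t)=\sum_\pm|\psi_\pm(t)\rangle\langle\phi_\pm|+\sum_c|\psi_c(t)\rangle\langle c| .
$$

With a suitable choice of phases, $U(t)$ differs by $O(\eta)$ from the diagonal operator that multiplies $|b\rangle$ by $e^{iK\omega t}$. This holds in mean square by perturbation theory. It holds uniformly in $t$ because the Floquet equation also makes the time derivative of the difference $O(\eta)$.

In this frame the Hamiltonian is constant. By Eq. (12) it equals $\lambda_*+h+O(\eta^{N+2})$ on the span of $a,b$, and it is diagonal on the other configurations. Up to $O(\eta^{N+1})$ and diagonal phases, the dissipator is the one built from jump operators in the configuration basis.

This dissipator gives closed equations for the populations $p_s$ and the coherence $y=\rho_{ba}$. No jump feeds $y$, because $a$ and $b$ disagree on every qubit. The diagonal phases drop out of these equations, and up to $O(\eta^{N+1})$

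$$
\begin{aligned}
\dot y&=-(\Gamma_\perp+i\delta')y-i\Omega(p_a-p_b),\\
\dot p&=\mathcal Gp+j\,(\mathbf 1_b-\mathbf 1_a),\qquad j=-2\Omega\operatorname{Im}y .
\end{aligned}\tag{26}
$$

Here $\Gamma_\perp=\sum_q[\frac12(\Gamma_q+\Gamma_q')+2\Gamma_{\varphi q}]$, and $\mathbf 1_s$ is the distribution concentrated on $s$. The matrix $\mathcal G$ generates independent classical flips with rates $\Gamma_q$ and $\Gamma_q'$. Its stationary distribution $p^{\rm th}$ is a product of single-qubit distributions. Define

$$
u=\int_0^\infty e^{\mathcal Gt}(\mathbf 1_b-\mathbf 1_a)\,dt,\qquad\tau=u_b-u_a .\tag{27}
$$

The integrand is an explicit sum of exponentials. Each qubit is more likely to be found in a given state if it started there, so $\tau>0$.

The stationary form of Eq. (26) is

$$
p=p^{\rm th}\operatorname{Tr}\rho+ju,\qquad j=W(p_a-p_b),\qquad W=\frac{2\Omega^2\Gamma_\perp}{\Gamma_\perp^2+\delta'^2}.
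$$

Because $1+W\tau>0$, it has exactly one solution for each value of the trace.

Along a periodic solution of Eq. (25), $p$ and $y$ vary by $O(\eta^N)$ over a period. Average Eq. (26) over the period and divide by $\eta^N$. The averages then solve a fixed, uniquely solvable linear system up to an error $O(\eta)$. All other coherences are $O(\eta)$, since they are periodic and their bare frequencies are not multiples of $\omega$. Hence the steady-state populations are

$$
\boxed{\ \bar p_s=p_s^{\rm th}+u_sj+O(\eta),\qquad j=\frac{2\Omega^2\Gamma_\perp\,(p_a^{\rm th}-p_b^{\rm th})}{(\delta-\delta_*)^2+\Gamma_\perp^2+2\Omega^2\Gamma_\perp\tau}.\ }\tag{28}
$$

In this limit, every population is a constant plus a Lorentzian centered at the coherent position $\delta_*$, at any temperature. This proves, for the collective line of any such network, the stability of position that Ref. [7] observed numerically for two qubits.

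At zero temperature with equal rates $\Gamma$, Eq. (27) gives $u_b=1/(N\Gamma)$ and $u_a=-H_N/\Gamma$, where $H_N=\sum_{m=1}^N1/m$. For $2\Omega^2\tau\gg\Gamma_\perp$ the peak saturates at

$$
\bar p_b=\frac1{1+NH_N}.\tag{29}
$$

This equals $1/4$ for two qubits and $2/13$ for three. Saturation thus accounts for a drop by a factor of two from the coherent height $1/2$, in agreement with the drop reported in Ref. [7].

The limiting state has only one coherence. For such states, the genuine multipartite concurrence is $2\max\{0,|y|-\sum'\sqrt{p_sp_{-s}}\}$ [19]. The primed sum runs over the unordered pairs $\{s,-s\}\ne\{a,b\}$. At zero temperature this becomes

$$
\mathcal C=2j\max\left\{0,\ \frac{\sqrt{\Gamma_\perp^2+\delta'^2}}{2|\Omega|\Gamma_\perp}-{\sum}'\sqrt{u_su_{-s}}\right\}.\tag{30}
$$

For every $N$, the limiting state is genuinely $N$-partite entangled far enough in the wings of the line, although $\mathcal C$ decays there as $1/|\delta'|$. At the center of a strongly saturated line, $\mathcal C$ vanishes.

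For $N=2$, Eq. (26) is a known model of pair driving with local decay [20], and steady-state entanglement of two strongly driven qubits is treated in Refs. [9,10]. We have not seen the text of Ref. [10], and we claim no priority for the case $N=2$ of Eqs. (28)–(30).

## VI. Conclusion

We have obtained the shape, center and width of every isolated multiphoton line of a driven Ising network, with explicit error bounds. The results hold for small tunnel splittings at any amplitude, and for arbitrary splittings at sufficiently large amplitude. The leading Rabi frequency is a sum over spanning trees. It vanishes for a disconnected cluster and is a single product for a tree. The bare position of a line does not depend on the bonds inside the flipped cluster. For the inversion line of two equally driven qubits, the dressed position is strictly independent of the coupling only in the symmetric cases (24). Weak dissipation changes the height and width of the collective line according to Eq. (28) and leaves its center in place.

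The theory does not cover intersections of resonance lines, where $d=0$, and it does not resolve the nonresonant background of order $\kappa^2$. The gap $d$ generally shrinks as the network grows. The numerical constants have not been optimized, and the dissipative result is asymptotic, with no explicit constant in its error term.

## Appendix: Strong-drive estimates

Constants $C$ below do not depend on the amplitudes or splittings. The van der Corput lemma [21], applied to $J_k(x)=\frac1{2\pi}\int_0^{2\pi}e^{i(x\sin\vartheta-k\vartheta)}d\vartheta$, gives the standard bounds

$$
|J_k(x)|\le Cx^{-1/2}\quad(|k|\le x/2),\qquad|J_k(x)|\le Cx^{-1/3}\quad(\text{all }k).\tag{A1}
$$

To prove the second bound in Eq. (7), note that the eigenvalue of $\Lambda$ on $|s,k\rangle$ is at least $(1+|k|)/C$. Write $V=\sum_qV_q$, where $V_q$ flips qubit $q$. Each $V_q$ is a direct sum over the pairs $\{s,s^q\}$. Bounding each off-diagonal block by its Hilbert–Schmidt norm gives

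$$
\|\Lambda^{-1/2}V_q\Lambda^{-1/2}\|^2\le C\Delta_q^2\sum_{m,l}\frac{J_m^2(x_q)}{(1+|l|)(1+|l+m|)}\le C\Delta_q^2\sum_mJ_m^2(x_q)\frac{\ln(2+|m|)}{1+|m|}.
$$

By Eq. (A1), the terms with $|m|\le x_q/2$ sum to at most $C\ln^2x_q/x_q$. Since $\sum_mJ_m^2=1$, the remaining terms sum to at most $C\ln x_q/x_q$. Taking square roots and summing over $q$ proves the bound.

To derive Eq. (23), let $m_e$ be the sum of the $k_q$ over the branch separated from the root by $e$. The $m_e$ are independent integer summation variables. The bond factor in Eq. (20) is

$$
f_e(m_e)=\frac1{\mu_e+\tilde g_e+m_e\omega}-\frac1{\mu_e-\tilde g_e+m_e\omega},
$$

and isolation gives $|f_e(m)|\le C(1+|m|)^{-2}$.

Equation (A1) implies $\sqrt x\,|J_k(x)|\le C(1+|k|)^{1/6}$ for all $k$. Also $1+|k_q|\le(1+|K|)\prod_{e\ni q}(1+|m_e|)$. After multiplication by $\prod_q\sqrt{x_q}$, the summand is therefore bounded by $C\prod_e(1+|m_e|)^{-5/3}$, which is summable. By dominated convergence we may insert, term by term,

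$$
\sqrt{2\pi x}\,J_k(a_qx)=\sum_{\xi=\pm1}e^{i\xi a_q(x-\pi/4)-i\pi\xi k/2}+o(1).
$$

We have $\sum_q\xi_qk_q=\xi_{q_0}K+\sum_em_e(\xi_{\rm child}-\xi_{\rm parent})$, where child and parent are the ends of $e$ farther from and nearer to the root. A bond thus contributes $\sum_mf_e(m)$ if its two signs agree, and $\sum_m(-1)^mf_e(m)$ if they differ. The partial-fraction expansions of $\cot$ and $\csc$ identify these sums as $f_e^+$ and $f_e^-$, which proves Eq. (23).

## References

[1] O. V. Ivakhnenko, S. N. Shevchenko, and F. Nori, Phys. Rep. **995**, 1 (2023).

[2] W. D. Oliver *et al.*, Science **310**, 1653 (2005); D. M. Berns *et al.*, Phys. Rev. Lett. **97**, 150502 (2006).

[3] A. Izmalkov *et al.*, Phys. Rev. Lett. **101**, 017003 (2008); E. Il'ichev *et al.*, Phys. Rev. B **81**, 012506 (2010).

[4] S.-K. Son, S. Han, and S.-I. Chu, Phys. Rev. A **79**, 032301 (2009); J. Hausinger and M. Grifoni, Phys. Rev. A **81**, 022117 (2010).

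[5] M. Warnock, D. A. Hague, and V. F. Mitrović, arXiv:2511.03977.

[6] A. M. Satanin, M. V. Denisenko, S. Ashhab, and F. Nori, Phys. Rev. B **85**, 184524 (2012).

[7] V. O. Munyaev and M. V. Bastrakova, arXiv:2103.14285.

[8] G. M. Meneses A., D. Domínguez, and M. J. Sánchez, arXiv:2606.07797.

[9] A. L. Gramajo, D. Domínguez, and M. J. Sánchez, Phys. Rev. A **98**, 042337 (2018), and arXiv:2106.12960; O. A. Ilinskaya and S. N. Shevchenko, arXiv:2603.27610.

[10] M. V. Bastrakova *et al.* (2025), on dissipation and entanglement in strongly driven coupled qubits, as cited in Ref. [8].

[11] L. Huang *et al.*, arXiv:2509.16074.

[12] J. H. Shirley, Phys. Rev. **138**, B979 (1965); H. Sambe, Phys. Rev. A **7**, 2203 (1973).

[13] H. Feshbach, Ann. Phys. (N.Y.) **19**, 287 (1962); P.-O. Löwdin, J. Math. Phys. **3**, 969 (1962).

[14] B. S. Newberger, J. Math. Phys. **23**, 1278 (1982).

[15] S. Catani *et al.*, JHEP **09**, 065 (2008); R. Runkel *et al.*, arXiv:1902.02135; Z. Capatti *et al.*, Phys. Rev. Lett. **123**, 151602 (2019).

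[16] Z. Capatti, arXiv:2211.09653.

[17] M. Brion, Ann. Sci. Éc. Norm. Supér. **21**, 653 (1988); for unbounded polyhedra, A. Barvinok, *Integer Points in Polyhedra* (EMS, Zürich, 2008), Chaps. 6 and 8.

[18] F. Grossmann, T. Dittrich, P. Jung, and P. Hänggi, Phys. Rev. Lett. **67**, 516 (1991).

[19] S. M. Hashemi Rafsanjani, M. Huber, C. J. Broadbent, and J. H. Eberly, Phys. Rev. A **86**, 062303 (2012).

[20] J. Li and G. S. Paraoanu, New J. Phys. **11**, 113020 (2009).

[21] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
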